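\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cc}{\curvearrowright}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{The Local Lemma does not need a Bernoulli factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anton Bernshteyn proved that a free ergodic action of an infinite amenable group satisfies the measurable Lov\'asz Local Lemma exactly when it factors onto the $[0,1]$-shift. We show that this characterization fails for nonabelian free groups. Each of them has a free, weakly mixing action that satisfies the Local Lemma and is disjoint from every mixing action, so that it has no Bernoulli factor at all. The proof resembles the one by which Bowen showed that zero entropy is generic: a very sparse percolation makes room for a full-sized treeable structure, and Baire category lets us exploit this infinitely often. The other ingredient is a version of the Moser--Tardos Theorem for dependent random input. We also show that, for every infinite group, the Local Lemma forces infinite naive entropy.
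\end{abstract}

\tableofcontents

\section{Introduction}

The Lov\'asz Local Lemma \cite{EL75} produces a function that avoids a family of bad events, provided the events are unlikely and do not overlap too much. When the family is invariant under a countable group $\Ga$, one can ask for a solution that is a measurable function on a given probability-measure-preserving (pmp) action of $\Ga$. This paper is about how much randomness such an action has to contain.

Here is the setting. An {\bf event} $B$ consists of a nonempty finite set $D(B)\subset\Ga$, called its domain, and a Borel subset of $[0,1]^{D(B)}$, also denoted by $B$. Its Lebesgue measure is $\PP(B)$. A function $\Ga\to[0,1]$ {\bf avoids} $B$ if its restriction to $D(B)$ is not in $B$. The group acts on events by left translation, and an {\bf instance} is a countable $\Ga$-invariant set $\cB$ of events. For $B\in\cB$, let $N[B]$ be the set of events of $\cB$ whose domains meet $D(B)$, including $B$ itself. The instance is {\bf correct} if there is a function $\omega:\cB\to[0,1)$ such that
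\begin{equation}\label{eq:correct}
\PP(B)\le \omega(B)\prod_{B'\in N[B]\setminus\{B\}}(1-\omega(B'))\qquad\text{for all } B\in\cB .
\end{equation}
No bound is imposed on the sizes of the domains or of the sets $N[B]$. A {\bf solution} of $\cB$ over a pmp action $\Ga\cc(X,\mu)$ is a measurable function $f:X\to[0,1]$ such that, for a.e.\ $x$, the function $g\mapsto f(g^{-1}x)$ avoids every event of $\cB$. The action {\bf satisfies the Local Lemma} if every correct instance has a solution over it. For free actions this is the property studied in \cite{Ber19}.

Bernshteyn \cite{Ber19}, building on Moser--Tardos \cite{MT10} and Kun \cite{Kun13}, proved that the Bernoulli shift $\Ga\cc[0,1]^\Ga$ satisfies the Local Lemma. Hence so does every action that factors onto it. He also proved the converse for free ergodic actions of infinite amenable groups: such an action satisfies the Local Lemma only if it has infinite entropy, and so only if it factors onto $[0,1]^\Ga$. His argument relies on amenability. To our knowledge, it has remained open whether the Local Lemma characterizes the extensions of the $[0,1]$-shift for every countable group.

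Over a nonamenable group such extensions are plentiful. Every nontrivial Bernoulli shift factors onto every other \cite{Bow19}. By Seward's Sinai Theorem \cite{Sew20}, every free ergodic action with positive Rokhlin entropy therefore satisfies the Local Lemma. So do some actions with zero Rokhlin entropy, namely the inverse limits built by Bowen in \cite[\S 4]{Bow16}. In all of these examples the reason is a Bernoulli factor. There are versions of the Local Lemma that need no such factor \cite{CGMPT,Ber23}, but they only apply to restricted classes of locally finite instances.

Our main result answers the question in the negative.

\begin{thm}\label{thm:main}
Let $\Ga$ be a countable nonabelian free group. There is an essentially free, weakly mixing pmp action of $\Ga$ that satisfies the Local Lemma and is disjoint from every mixing action of $\Ga$. In particular, it has no nontrivial Bernoulli factor, and each of its essentially free factors has zero Rokhlin entropy.
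\end{thm}

The first step is to identify a weak form of independence that is enough for the Local Lemma. Let $K=\{0,1\}^\N$ and let $\kappa$ be the fair coin-tossing measure on $K$. A measurable map $y:X\to K$ is {\bf $\delta$-dominated} if, for every finite $F\subset\Ga$, the law of $(y(g^{-1}x))_{g\in F}$ is at most $(1+\delta)^{|F|}\kappa^F$.

\begin{thm}\label{thm:LLL}
Let $\Ga$ be any countable group. If a pmp action of $\Ga$ admits a $\delta$-dominated map for every $\delta>0$, then it is essentially free and satisfies the Local Lemma.
\end{thm}

If $\Ga$ is amenable, a dominated map has infinite entropy and so yields a Bernoulli factor. For free groups the typical behavior is the opposite. In \S\ref{sec:prelim} we define a nonempty compact space $\cD$ of invariant measures, each of which admits a $\delta$-dominated map for every $\delta>0$.

\begin{thm}\label{thm:generic}
Let $\Ga$ be a countable nonabelian free group. The generic measure $\mu\in\cD$ is weakly mixing and has the following property: every nonconstant real function $\psi\in L^2(\mu)$ satisfies
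$$\limsup_{g\to\infty}\Cov_\mu(\psi,\psi\circ g^{-1})>0 .$$
\end{thm}

The Baire category framework follows \cite{Bow16}. There, following Gaboriau and Lyons \cite{GL09}, Bowen uses percolation to show that an arbitrarily sparse random graph on a nonamenable group can carry a nonamenable treeable subrelation, along which constructions for free groups can be run. This is what lets an action of tiny entropy factor onto all Bernoulli shifts. It gives the density of zero entropy actions, and a Baire category argument finishes the proof.

We use a different percolation construction to make correlations cheap. In outline, start with $\mu\in\cD$ and cut a tiny random fraction of the edges of the Cayley tree. The cuts free up a whole new generator: for a suitable long word $t$, almost all pairs $(g,gt)$ can be added as edges between the clusters without closing a cycle. Put one copy of $\mu$ on each cluster, and couple the copies by a Markov chain along the new edges. This barely moves $\mu$ in the weak* topology, yet it creates a correlation of definite size between $g$ and $gt$. Because the new edges form a forest, a finite set that meets $m$ clusters pays for at most $m-1$ of them. As a result the new measure is still in $\cD$, with no loss in the constants, and the step can be repeated indefinitely.

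\subsection{What remains of the entropy criterion}

Theorem \ref{thm:main} shows that neither Rokhlin entropy nor Bernoulli factors are needed for the Local Lemma. One part of Bernshteyn's converse does survive for all groups, if entropy is read as naive entropy (defined in \S\ref{sec:naive}).

\begin{thm}\label{thm:naive}
Let $\Ga$ be any countably infinite group. Every pmp action of $\Ga$ that satisfies the Local Lemma has infinite naive entropy.
\end{thm}

As a by-product, the action of Theorem \ref{thm:main} has infinite naive entropy although it is disjoint from all Bernoulli shifts. So for free groups, the first two of the five strengthenings of zero entropy listed in \cite[\S 1.1]{Bow16} do not imply the fifth.

We do not know whether Theorem \ref{thm:main} holds for every nonamenable group.

\subsection{Organization}
\S\ref{sec:prelim} fixes notation and defines $\cD$. \S\ref{sec:LLL} proves Theorem \ref{thm:LLL}. \S\ref{sec:plant} contains the percolation construction. \S\ref{sec:generic} deduces Theorems \ref{thm:generic} and \ref{thm:main}. \S\ref{sec:naive} proves Theorem \ref{thm:naive}, and \S\ref{sec:open} poses two problems.

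\section{Preliminaries}\label{sec:prelim}

The letter $\Ga$ denotes a countable group with identity $e$, and all probability spaces are standard. If $\Ga\cc(X,\mu)$ is a pmp action and $\psi$ is a function on $X$, we write $\psi_g(x):=\psi(g^{-1}x)$. For real functions $\psi,\psi'\in L^2(\mu)$, let
$$\Cov_\mu(\psi,\psi'):=\int\psi\psi'\,d\mu-\int\psi\,d\mu\int\psi'\,d\mu .$$
We write $g\to\infty$ when $g$ leaves every finite subset of $\Ga$. The action is {\bf mixing} if $\Cov_\mu(\psi,\psi'_g)\to0$ as $g\to\infty$, for all $\psi,\psi'$. It is {\bf weakly mixing} if, for every finite set of functions and every $\epsilon>0$, some $g\in\Ga$ satisfies $|\Cov_\mu(\psi,\psi'_g)|<\epsilon$ for all $\psi,\psi'$ in that set. Two actions are {\bf disjoint} if the product measure is their only joining. For measures $\nu,\nu'$ on the same space, $\nu\le\nu'$ means that $\nu(E)\le\nu'(E)$ for every Borel set $E$.

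Let $A=K^\N$, where $\N=\{1,2,\ldots\}$. The group acts on the Cantor space $A^\Ga$ by $(gx)(f)=x(g^{-1}f)$. We view a point $x\in A^\Ga$ as a sequence of {\bf layers} $x^1,x^2,\ldots\in K^\Ga$. Let $\cF_j$ be the $\Ga$-invariant sigma-algebra generated by the first $j$ layers, so that $\cF_0$ is trivial. The space $\Prob_\Ga(A^\Ga)$ of invariant Borel probability measures is compact and metrizable in the weak* topology. A property is {\bf generic} in a compact metrizable space if it holds on a dense $G_\delta$ subset.

\begin{defn}
Let $\cD$ be the set of all $\mu\in\Prob_\Ga(A^\Ga)$ such that, for every $j\in\N$ and every nonempty finite $F\subset\Ga$, the conditional law of $x^j|_F$ given $\cF_{j-1}$ is almost surely at most
$$(1+1/j)^{|F|-1}\kappa^F .$$
\end{defn}

The exponent $|F|-1$, as opposed to $|F|$, is what will pay for the new edges in \S\ref{sec:plant}.

\begin{lem}\label{lem:D}
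The set $\cD$ is nonempty and compact. For every $\mu\in\cD$ and $j\in\N$, the map $x\mapsto x^j(e)$ is $(1/j)$-dominated.
\end{lem}

\begin{proof}
The product measure $(\kappa^\N)^\Ga$ belongs to $\cD$. The condition for a given $j$ and $F$ says that
$$\int u(x)\,v(x^j|_F)\,d\mu(x)\le(1+1/j)^{|F|-1}\int u\,d\mu\int v\,d\kappa^F$$
for all continuous $u\ge0$ that depend only on the first $j-1$ layers and all continuous $v\ge0$ on $K^F$. This is a closed condition on $\mu$. Taking $u=1$ gives the last statement.
\end{proof}

\section{The Local Lemma for dominated input}\label{sec:LLL}

This section proves Theorem \ref{thm:LLL} by running the Moser--Tardos algorithm \cite{MT10} with a dominated map as its source of randomness. That this algorithm tolerates imperfect randomness when \eqref{eq:correct} holds with room to spare is a familiar idea; see for example \cite{CGH13}. The additional point here is that an invariant instance always has exponential room to spare. To see it we use the refinement of \eqref{eq:correct} due to Bissacot, Fern\'andez, Procacci and Scoppola \cite{BFPS11}, which was made algorithmic by Pegden \cite{Peg14}.

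A finite set of events is {\bf stable} if the domains of its members are pairwise disjoint. The empty set is stable. Given $w:\cB\to[0,\infty)$ and a stable set $I$, let $w(I):=\prod_{B\in I}w(B)$. Let
$$Z_w(B):=\sum_{I\subset N[B]\text{ stable}}w(I).$$

\begin{lem}\label{lem:slack}
Let $\cB$ be a correct instance. There exist $\delta>0$ and $w:\cB\to[0,\infty)$ such that
\begin{itemize}
\item $\sum_{B:\,g\in D(B)}w(B)<\infty$ for every $g\in\Ga$;
\item $(1+\delta)^{|D(B)|}\,\PP(B)\,Z_w(B)\le w(B)$ for every $B\in\cB$.
\end{itemize}
\end{lem}

\begin{proof}
Call an event {\bf positive} if $\PP(B)>0$. If there are no positive events, take $w=0$. Otherwise, let $w=\omega/(1-\omega)$ on positive events and $w=0$ on the others. Then \eqref{eq:correct} gives
\begin{equation}\label{eq:w}
\PP(B)\prod_{B'\in N[B]}(1+w(B'))\le w(B)\qquad\text{for every positive }B.
\end{equation}
Replacing $w(B)$ by $\inf_{g\in\Ga}w(gB)$ preserves \eqref{eq:w}, so we may assume that $w$ is $\Ga$-invariant. By \eqref{eq:w}, $w$ is nonzero on positive events, and the first item holds when $g$ is in the domain of a positive event. By invariance it holds for all $g$. In particular, $Z_w$ is finite.

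\medskip\noindent{\bf Case 1}. Suppose there are distinct positive events $B_1,B_2$ whose domains meet. After translating, we may assume that both domains contain $e$. Let $d$ be the larger of their sizes, and let
$$\theta:=\frac{1+w(B_1)+w(B_2)}{(1+w(B_1))(1+w(B_2))}<1 .$$
Fix $B\in\cB$. For each $g\in D(B)$, the pair $\Pi_g:=\{gB_1,gB_2\}$ lies in $N[B]$ and is not stable. If a member of $\Pi_g$ also belongs to $\Pi_h$, then $h$ is in its domain. So $\Pi_g\cap\Pi_h\neq\emptyset$ for at most $2d$ elements $h$, counting $g$ itself. We can therefore choose at least $|D(B)|/(2d)$ pairwise disjoint pairs $\Pi_g$ with $g\in D(B)$. A stable set contains at most one member of each of them, so
$$Z_w(B)\le\theta^{|D(B)|/(2d)}\prod_{B'\in N[B]}(1+w(B')).$$
By \eqref{eq:w}, the second item holds with $1+\delta=\theta^{-1/(2d)}$.

\medskip\noindent{\bf Case 2}. Suppose the positive events have pairwise disjoint domains. Every orbit of events has a member whose domain contains $e$, so the positive events form a single orbit. Let $p$ be their probability and $d$ the size of their domains. By \eqref{eq:correct}, $p<1$. Choose $\delta>0$ such that $q:=(1+\delta)^dp<1$, and redefine $w$ to be $q/(1-q)$ on positive events. For such events $Z_w(B)=1+w(B)$, and both items follow.
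\end{proof}

The next lemma bounds the total weight of the possible histories of the algorithm. We encode these as in \cite{KS11}. A {\bf witness for $B$} is a finite sequence $\sigma=(I_0,\ldots,I_m)$ of nonempty stable sets such that $I_0=\{B\}$ and every member of $I_{l+1}$ belongs to $N[B']$ for some $B'\in I_l$.

\begin{lem}\label{lem:sum}
Let $\delta$ and $w$ be as in Lemma \ref{lem:slack}, and let $q(B):=(1+\delta)^{|D(B)|}\PP(B)$. For every $B\in\cB$,
$$\sum_{\sigma}\ \prod_l\prod_{B'\in I_l}q(B')\le w(B),$$
where the sum is over all witnesses for $B$.
\end{lem}

\begin{proof}
For a nonempty stable set $I$, let $S_m(I)$ be the analogous sum over sequences that start with $I$ and have at most $m$ further terms. We prove $S_m(I)\le w(I)$ by induction on $m$. The case $m=0$ holds because $Z_w\ge1$. For the inductive step,
$$S_{m+1}(I)\le\prod_{B\in I}q(B)\sum_Jw(J),$$
where $J$ ranges over all stable subsets of $\bigcup_{B\in I}N[B]$, including the empty one. Assign each event of this union to one $B\in I$ whose domain it meets. This splits $J$ into stable subsets of the sets $N[B]$, and so $\sum_Jw(J)\le\prod_{B\in I}Z_w(B)$. Lemma \ref{lem:slack} now gives $S_{m+1}(I)\le w(I)$.
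\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLL}]
If $y$ is a dominated map and $g\ne e$, then the law of $(y,y_g)$ is absolutely continuous with respect to $\kappa\times\kappa$. Hence $y\ne y_g$ almost everywhere, and the action is essentially free. We pass to an invariant conull Borel set on which it is free.

Let $\cB$ be a correct instance, let $\delta$ and $w$ be as in Lemma \ref{lem:slack}, and let $y$ be a $\delta$-dominated map. Identify $(K,\kappa)$ with $[0,1]^{\{0,1,2,\ldots\}}$ equipped with the product Lebesgue measure. Then each $x\in X$ determines a {\bf table} of numbers $\tau(g,r)\in[0,1]$, for $g\in\Ga$ and $r\ge0$, where $\tau(g,r)$ is the $r$-th coordinate of $y(g^{-1}x)$.

Choose representatives $B_1,B_2,\ldots$ for the orbits in $\cB$. Every Borel graph of bounded degree has a finite proper Borel coloring \cite{KST99}. So there are finitely-valued Borel functions $c_i$ on $X$ such that $c_i(g^{-1}x)\ne c_i(h^{-1}x)$ whenever $g\neq h$ and $gD(B_i)\cap hD(B_i)\neq\emptyset$. Given $x$, the {\bf class} $(i,c)$ is the set of events $gB_i$ with $c_i(g^{-1}x)=c$. Distinct events of one class have disjoint domains. Fix a sequence, independent of $x$, in which every index $(i,c)$ occurs infinitely often.

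Now fix $x$ and run the following algorithm. Each $g\in\Ga$ has a counter $r$, initially $0$, and its current value is $\tau(g,r)$. In round $n$ we examine the $n$-th class of the sequence. Each event $B$ of that class that is not avoided by the current values is {\bf resampled}: every counter in $D(B)$ is increased by one. We then call $(B,n)$ an {\bf occurrence}. The algorithm is measurable and equivariant in $x$.

\medskip\noindent{\bf Claim}. The expected number of times that $B$ is resampled is at most $w(B)$.

\begin{proof}
Say that $(B',n')$ {\bf precedes} $(B'',n'')$ if $n'<n''$ and the two domains meet. The {\bf history} of an occurrence $(B,n)$ consists of $(B,n)$ and all occurrences that are joined to it by a chain, each term of which precedes the next. The history is finite, because an event meets only finitely many members of each class. The {\bf depth} of an occurrence in the history is the largest number of steps in such a chain. Let $I_l$ be the set of events having an occurrence of depth $l$.

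If two distinct occurrences in the history have intersecting domains, then one precedes the other, and the earlier one has greater depth. So each $I_l$ is stable. Every occurrence of depth $l+1$ precedes one of depth $l$. Hence $\sigma=(I_0,I_1,\ldots)$ is a witness for $B$. If $(B,n)$ is the $m$-th occurrence of $B$, then $B$ belongs to exactly $m$ of the sets $I_l$. So different occurrences of $B$ have different witnesses.

Let $r(g,l)$ be the number of indices $l'>l$ such that $g$ is in the domain of a member of $I_{l'}$. Consider an occurrence of $B'$ of depth $l$, and let $g\in D(B')$. The earlier occurrences whose domains contain $g$ are exactly those in the history that have depth greater than $l$ and whose domains contain $g$. So just before this occurrence, the counter at $g$ equals $r(g,l)$. It follows that the table belongs to the set
$$E_\sigma:=\big\{\tau:\ \big(\tau(g,r(g,l))\big)_{g\in D(B')}\in B'\ \text{ for all }l\text{ and all }B'\in I_l\big\},$$
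which is determined by $\sigma$ alone.

The conditions defining $E_\sigma$ involve pairwise disjoint sets of table entries, so its product measure is $\prod_l\prod_{B'\in I_l}\PP(B')$. Moreover, they involve at most $\sum_l\sum_{B'\in I_l}|D(B')|$ elements of $\Ga$. Because $y$ is $\delta$-dominated, the table of a random point lies in $E_\sigma$ with probability at most $\prod_l\prod_{B'\in I_l}q(B')$. The claim follows by summing over $\sigma$ and using Lemma \ref{lem:sum}.
\end{proof}

By the claim and the first item of Lemma \ref{lem:slack}, for a.e.\ $x$ every counter is eventually constant. Each event is examined in some round after the counters in its domain have reached their final values, and it is not resampled in that round. So the final values avoid every event. Let $f(x)$ be the final value at $e$. By equivariance the final value at $g$ is $f(g^{-1}x)$, and therefore $f$ is a solution.
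\end{proof}

\section{Planting a correlation at long range}\label{sec:plant}

In this section and the next, $\Ga$ is a countable free group, and $a,b$ are distinct members of a fixed free basis. The goal is to perturb a measure in $\cD$ so that it acquires a prescribed correlation at long range, while staying in $\cD$.

\begin{prop}\label{prop:plant}
Let $\mu\in\cD$ and $k\in\N$. Let $\phi:A^\Ga\to[-1,1]$ be an $\cF_k$-measurable function with $\E_\mu[\phi\,|\,\cF_{k-1}]=0$. Then there are measures $\mu_N\in\cD$ and elements $t_N\to\infty$ in $\Ga$ such that, for all locally constant real functions $\psi,\psi'$ on $A^\Ga$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\int\psi\,\psi'_{t_N}\,d\mu_N=\int\psi\,d\mu\int\psi'\,d\mu+\frac1k\int\psi\phi\,d\mu\int\psi'\phi\,d\mu .
\end{equation}
In particular, taking $\psi'=1$, we have $\mu_N\to\mu$.
\end{prop}

We first describe the forest along which the perturbation takes place. Let $T$ be the Cayley tree of $\Ga$, whose edges are the pairs $\{g,gs\}$ with $s$ in the basis. Fix $N\ge2$ and let
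$$t=t_N:=ab\,a^2b\,a^3b\cdots a^Nb .$$
Let $\gamma_g$ be the geodesic in $T$ from $g$ to $gt$. Suppose that some set of edges of $T$ has been declared {\bf cut}. The {\bf clusters} are the components of $T$ after the cut edges are removed, and $C(g)$ is the cluster containing $g$. Call $g$ {\bf active} if $\gamma_g$ contains more than $4N+2$ cut edges. Let $\cG$ be the multigraph whose vertices are the clusters and which has one edge between $C(g)$ and $C(gt)$ for each active $g$.

\begin{lem}\label{lem:forest}
For every set of cut edges, $\cG$ is a forest. In particular, it has no loops or multiple edges.
\end{lem}

\begin{proof}
This is the usual cancellation argument of Nielsen. We first show that if $g\ne h$, then $\gamma_g$ and $\gamma_h$ have at most $2N+1$ edges in common. Their intersection is a segment. Because $t$ is a positive word, they traverse it in the same direction. Its label is thus a word that occurs in $t$ at two different positions. Each word $ba^ib$ occurs in $t$ at most once, so this label contains at most one letter $b$. Its length is therefore at most $2N+1$.

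Let $T'$ be the tree obtained from $T$ by contracting each cluster to a point. For active $g$, the image $\gamma'_g$ of $\gamma_g$ is a geodesic of $T'$ from $C(g)$ to $C(gt)$ with more than $2(2N+1)$ edges. A cycle in $\cG$ would give a closed path in $T'$ that is a concatenation of distinct geodesics $\gamma'_g$, each traversed in one of its two directions. Cancel as much as possible at each junction between consecutive geodesics. This removes at most $2N+1$ edges from each end of each geodesic, so each of them keeps at least one edge. What remains is a closed path of positive length without backtracking. This is impossible in a tree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plant}]
{\bf Step 1: the measure $\mu_N$}. Cut each edge of $T$ independently with probability $N^{-1/2}$, and condition on the outcome. We will define a random point $y_C\in A^\Ga$ for every cluster $C$, as a Markov random field on $\cG$.

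Call a finite set $V$ of clusters {\bf convex} if its intersection with each component of $\cG$ is connected or empty. For such a set, let
\begin{equation}\label{eq:density}
\Delta_V\big((y_C)_{C\in V}\big):=\prod_g\Big(1+\frac1k\,\phi_g(y_{C(g)})\,\phi_{gt}(y_{C(gt)})\Big),
\end{equation}
where the product is over the active $g$ such that $C(g)$ and $C(gt)$ are both in $V$. There is one factor for each edge of the finite forest spanned by $V$. Each factor is nonnegative. Since $\int\phi\,d\mu=0$, it integrates to $1$ against $\mu$ in either of its two variables.

If $V\subset V'$ are convex, then $V$ is obtained from $V'$ by successively deleting leaves and isolated vertices. So the measures $\Delta_V\,\mu^V$ are consistent probability measures. Every finite set of clusters is contained in a convex set. By Kolmogorov's Extension Theorem, these measures define a random family $(y_C)_C$. Define $x\in A^\Ga$ by
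$$x(g):=y_{C(g)}(g),$$
and let $\mu_N$ be the law of $x$ after averaging over the cut edges. The percolation and $\mu$ are invariant and the construction is equivariant, so $\mu_N$ is $\Ga$-invariant.

\medskip\noindent{\bf Step 2: the limit}. Let $W$ be a finite subtree of $T$, containing $e$, such that $\psi$ and $\psi'$ depend only on the coordinates in $W$. The number of cut edges in $\gamma_e$ is binomial with mean at least $N^{3/2}/2$. So with probability tending to $1$ as $N\to\infty$, the element $e$ is active and no edge of $W$ or $tW$ is cut. For such an outcome,
$$\psi(x)=\psi(y_{C(e)}),\qquad\psi'_t(x)=\psi'_t(y_{C(t)}).$$
Moreover, the pair $(y_{C(e)},y_{C(t)})$ has density $1+k^{-1}\phi(y)\phi_t(y')$ with respect to $\mu\times\mu$. By the invariance of $\mu$, the conditional expectation of $\psi(x)\psi'_t(x)$ is exactly the right side of \eqref{eq:limit}. Since $\psi$ and $\psi'$ are bounded, \eqref{eq:limit} follows.

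\medskip\noindent{\bf Step 3: $\mu_N$ belongs to $\cD$}. Fix $j\in\N$ and a nonempty finite set $F\subset\Ga$, and condition again on the cut edges. Let $C_1,\ldots,C_m$ be the clusters that meet $F$, and let $F_i=F\cap C_i$. Let $z_C$ denote the first $j-1$ layers of $y_C$. Let $\mu_z$ denote the conditional measure of $\mu$ given that the first $j-1$ layers equal $z$.

\medskip\noindent{\bf Claim}. Let $V$ be a convex set containing $C_1,\ldots,C_m$. Almost surely, the conditional law of $(y_{C_1},\ldots,y_{C_m})$ given $(z_C)_{C\in V}$ is at most
$$(1+1/j)^{m-1}\prod_{i=1}^m\mu_{z_{C_i}} .$$

\begin{proof}
Suppose $j>k$. Then $\Delta_V$ is a function of $(z_C)_{C\in V}$, because $\phi$ is $\cF_k$-measurable. So the conditional law is exactly $\prod_i\mu_{z_{C_i}}$.

Suppose $j\le k$. Then $\E_\mu[\phi_g\,|\,\cF_{j-1}]=0$ for every $g$. So for almost every $(z_C)_{C\in V}$, each factor in \eqref{eq:density} integrates to $1$ in either of its variables $y_C$ against the corresponding measure $\mu_{z_C}$. It follows that the conditional law of $(y_C)_{C\in V}$ is $\Delta_V\prod_{C\in V}\mu_{z_C}$.

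Choose a root in each component of the forest spanned by $V$, with $C_1$ as one of the roots. For each $C_i$ that is not a root, bound the factor of the edge from $C_i$ to its parent by $1+1/k\le1+1/j$. At most $m-1$ factors are treated in this way. Every remaining factor belongs to the edge from a cluster in $V\setminus\{C_1,\ldots,C_m\}$ to its parent. Now integrate out the variables of these other clusters, in order of decreasing distance from the roots. When a variable is integrated, the factors of the edges to its children are already gone. So it appears in at most one factor, and the integral is $1$. This proves the claim.
\end{proof}

On $F_i$, the $j$-th layer of $x$ agrees with the $j$-th layer of $y_{C_i}$. Because $\mu\in\cD$, the law of the latter under $\mu_{z_{C_i}}$ is at most $(1+1/j)^{|F_i|-1}\kappa^{F_i}$. By the claim, the conditional law of $x^j|_F$ given $(z_C)_{C\in V}$ is at most
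$$(1+1/j)^{m-1}\prod_{i=1}^m(1+1/j)^{|F_i|-1}\kappa^{F_i}=(1+1/j)^{|F|-1}\kappa^F .$$
Let $V$ increase to the set of all clusters. By martingale convergence, the same bound holds given the cut edges and all of the $z_C$. These data determine the first $j-1$ layers of $x$. So the bound also holds given those layers, which means that $\mu_N\in\cD$.
\end{proof}

\section{The generic dominated process has no mixing factor}\label{sec:generic}

The correlation planted by Proposition \ref{prop:plant} has a size that does not depend on how small the perturbation is. This uniformity is what allows us to pass from locally constant functions to all of $L^2$.

Let $\cC$ be the set of locally constant functions $A^\Ga\to\mathbb{Q}$. It is countable, and it is dense in real $L^2(\mu)$ for every $\mu$. Each member of $\cC$ is $\cF_k$-measurable for some $k$.

\begin{lem}\label{lem:dense}
Let $\psi,\chi\in\cC$, and suppose that $|\chi|\le1$ and $\chi$ is $\cF_k$-measurable, where $k\in\N$. Let $s>0$ and let $S\subset\Ga$ be finite. Consider the open subsets of $\cD$ given by
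\begin{align*}
U&:=\{\mu\in\cD:\ |\Cov_\mu(\psi,\chi)|>s\},\\
U'&:=\{\mu\in\cD:\ \Cov_\mu(\psi,\psi_g)>s^2/(4k^3)\text{ for some }g\notin S\}.
\end{align*}
Then $U$ is contained in the closure of $U'$.
\end{lem}

\begin{proof}
Let $\mu\in U$, and let $d_i:=\E_\mu[\chi\,|\,\cF_i]-\E_\mu[\chi\,|\,\cF_{i-1}]$. Then $|d_i|\le2$ and $\chi-\int\chi\,d\mu=d_1+\cdots+d_k$. So $|\int\psi\,d_i\,d\mu|>s/k$ for some $i\le k$. Apply Proposition \ref{prop:plant} with $i$ in place of $k$ and with $\phi=d_i/2$. We obtain measures $\mu_N\to\mu$ in $\cD$ and elements $t_N\to\infty$ such that
$$\lim_{N\to\infty}\Cov_{\mu_N}(\psi,\psi_{t_N})=\frac1i\Big(\int\psi\phi\,d\mu\Big)^2>\frac{s^2}{4k^3}.$$
Hence $\mu_N\in U'$ for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For a finite set $\cC_0\subset\cC$ and $n\in\N$, consider the set of $\mu\in\cD$ for which some $g\in\Ga$ satisfies $|\Cov_\mu(\psi,\psi'_g)|<1/n$ for all $\psi,\psi'\in\cC_0$. This set is open. It is dense by Proposition \ref{prop:plant} with $\phi=0$. A measure that lies in all of these sets is weakly mixing.

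For each choice of $\psi,\chi,k,s,S$ as in Lemma \ref{lem:dense}, with $s$ rational, the set $U'\cup(\cD\setminus\overline U)$ is open and dense in $\cD$. There are countably many choices. By Lemma \ref{lem:D} and the Baire Category Theorem, the generic $\mu\in\cD$ is weakly mixing and lies in all of these sets. Fix such a measure $\mu$. Then, for $\psi,\chi,k,s$ as above,
\begin{equation}\label{eq:implication}
|\Cov_\mu(\psi,\chi)|>s\quad\Longrightarrow\quad\limsup_{g\to\infty}\Cov_\mu(\psi,\psi_g)\ge\frac{s^2}{4k^3}.
\end{equation}

Now let $\psi^*\in L^2(\mu)$ be real and nonconstant. There exist $\chi\in\cC$ with $|\chi|\le1$ and a rational $s>0$ such that $|\Cov_\mu(\psi^*,\chi)|>s$. Fix $k$ such that $\chi$ is $\cF_k$-measurable. Every $\psi\in\cC$ that is close enough to $\psi^*$ in $L^2(\mu)$ satisfies the hypothesis of \eqref{eq:implication}, with the same $\chi$, $k$ and $s$. Also, for all $g\in\Ga$,
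$$|\Cov_\mu(\psi,\psi_g)-\Cov_\mu(\psi^*,\psi^*_g)|\le\|\psi-\psi^*\|_2\,(\|\psi\|_2+\|\psi^*\|_2).$$
Letting $\psi\to\psi^*$ gives $\limsup_{g\to\infty}\Cov_\mu(\psi^*,\psi^*_g)\ge s^2/(4k^3)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu\in\cD$ have the properties in Theorem \ref{thm:generic}. By Lemma \ref{lem:D} and Theorem \ref{thm:LLL}, the action $\Ga\cc(A^\Ga,\mu)$ is essentially free and satisfies the Local Lemma.

Let $\Ga\cc(Y,\nu)$ be a mixing action, and consider any joining of $\mu$ and $\nu$. Conditional expectation in the joining defines a bounded equivariant operator $J:L^2(\nu)\to L^2(\mu)$ that preserves integrals. Let $\xi\in L^2(\nu)$ be real with mean zero, and let $\psi=J\xi$. Then
$$\Cov_\mu(\psi,\psi_g)=\langle J\xi,J(\xi_g)\rangle=\langle J^*J\xi,\xi_g\rangle ,$$
which tends to $0$ as $g\to\infty$ because $\nu$ is mixing. By the choice of $\mu$, the function $\psi$ is constant, and so it is $0$. As this holds for every $\xi$, the joining is the product measure.

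Bernoulli shifts are mixing, and an action is not disjoint from any of its nontrivial factors. So $\mu$ has no nontrivial Bernoulli factor. Finally, Seward \cite{Sew20} proved that every essentially free ergodic pmp action with positive Rokhlin entropy has a nontrivial Bernoulli factor. Hence every essentially free factor of $\mu$ has zero Rokhlin entropy.
\end{proof}

Keeping only the first bit of the $j$-th layer, for large $j$, gives a statement about binary processes. It is false for amenable groups when $\epsilon<1$, since the process would then have positive entropy.

\begin{cor}
For every $\epsilon>0$ there is a weakly mixing invariant measure on $\{0,1\}^\Ga$ that is disjoint from every mixing action and gives each pattern on each finite set $F\subset\Ga$ probability at most $\big(\frac{1+\epsilon}{2}\big)^{|F|}$. \qed
\end{cor}

\section{Naive entropy}\label{sec:naive}

Here $\Ga$ is an arbitrary countably infinite group. Let $\Ga\cc(X,\mu)$ be a pmp action, and let $P$ be a countably-valued measurable function on $X$. For finite $F\subset\Ga$, the {\bf $F$-name} of a point $x$ is $P^F(x):=(P(g^{-1}x))_{g\in F}$. The {\bf naive entropy} of the action \cite{Bow16,Bur17} is
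$$h^{naive}_\Ga(X,\mu):=\sup_P\ \inf_F\ |F|^{-1}H_\mu(P^F).$$
Here $H_\mu$ is Shannon entropy, the supremum is over all $P$ with $H_\mu(P)<\infty$, and the infimum is over all nonempty finite $F\subset\Ga$.

As in Bernshteyn's proof for amenable groups \cite{Ber19}, the idea is to use the Local Lemma to forbid compressible patterns. We count names where he uses Kolmogorov complexity, and this removes the need for F\o lner sets.

\begin{proof}[Proof of Theorem \ref{thm:naive}]
Suppose that $h:=h^{naive}_\Ga(X,\mu)$ is finite. We construct a correct instance with no solution. Fix an integer $k\ge4e^{4h+8}$, where in this proof $e$ is the base of the natural logarithm. Fix a Borel map $\pi:[0,1]\to\{1,\ldots,k\}$ whose fibers have measure $1/k$. Let $P_1,P_2,\ldots$ be a sequence of functions $X\to\{1,\ldots,k\}$ that is dense for the metric $\mu(\{P\ne P'\})$.

For each $n$ there is a nonempty finite set $F_n\subset\Ga$ with $H_\mu(P_n^{F_n})\le(h+1)|F_n|$. By subadditivity, this inequality persists if $F_n$ is replaced by a disjoint union of its left translates. Since $\Ga$ is infinite, we may assume $|F_n|\ge n+2$. Let $G_n$ be the set of $F_n$-names of $P_n$ that have probability at least $e^{-2(h+1)|F_n|}$. Then $|G_n|\le e^{2(h+1)|F_n|}$. By Markov's inequality, $P_n^{F_n}(x)\in G_n$ with probability at least $1/2$.

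Let $B_n$ be the event with domain $F_n$ consisting of those $u\in[0,1]^{F_n}$ such that $\pi\circ u$ agrees with some member of $G_n$ on at least half of $F_n$. Then
$$\PP(B_n)\le|G_n|\,2^{|F_n|}\,k^{-|F_n|/2}\le e^{-2|F_n|}.$$
Let $\cB$ be the set of all translates of the events $B_n$, and let $\omega(B):=e^{-|D(B)|}$. At most $|F_n||F_m|$ translates of $B_m$ have domains that meet $F_n$. Also $1-r\ge e^{-2r}$ for $0\le r\le1/2$, and
$$\sum_m|F_m|e^{-|F_m|}\le\sum_{l\ge3}le^{-l}<\frac12 .$$
Therefore
$$\prod_{B'\in N[B_n]}(1-\omega(B'))\ge\exp\Big(-2|F_n|\sum_m|F_m|e^{-|F_m|}\Big)\ge e^{-|F_n|}.$$
So \eqref{eq:correct} holds, and $\cB$ is correct.

Let $f:X\to[0,1]$ be any measurable function, and let $P=\pi\circ f$. Choose $n$ such that $\mu(\{P\ne P_n\})<1/8$. By Markov's inequality, with probability more than $3/4$ the names $P^{F_n}(x)$ and $P_n^{F_n}(x)$ agree on at least half of $F_n$. So with probability more than $1/4$ this happens and also $P_n^{F_n}(x)\in G_n$. For such $x$, the function $g\mapsto f(g^{-1}x)$ does not avoid $B_n$. Hence $f$ is not a solution.
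\end{proof}

\begin{remark}
For essentially free ergodic actions of amenable groups, naive entropy is the classical entropy. In that case Theorem \ref{thm:naive}, together with the Sinai Factor Theorem for amenable groups \cite{OW87}, recovers Bernshteyn's converse.
\end{remark}

\section{Other groups}\label{sec:open}

By Theorems \ref{thm:LLL} and \ref{thm:naive}, for a pmp action of a countably infinite group each of the following conditions implies the next:
\begin{enumerate}
\item the action factors onto $[0,1]^\Ga$;
\item it admits a $\delta$-dominated map for every $\delta>0$;
\item it satisfies the Local Lemma;
\item it has infinite naive entropy.
\end{enumerate}
For free ergodic actions of amenable groups, all four are equivalent. For nonabelian free groups, we have shown that the second does not imply the first. It would be interesting to know whether the last three are equivalent for ergodic actions of free groups.

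The main remaining problem is whether every nonamenable group has an action that satisfies the Local Lemma and has no Bernoulli factor. The forests of Gaboriau and Lyons exist over all nonamenable groups, but our construction asks for more than a forest. It needs an invariant random partition of $\Ga$ in which any given finite set is likely to lie in one cluster, and whose clusters can be joined in a tree-like way by a new generator. We do not expect such partitions to exist for groups with property (T), so those groups are a natural test case.

\end{document}
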